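# Brown–York center of mass on convex surfaces: the sharp curvature threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baskaran, Lau and Petrov showed that the Brown–York boundary integral $H_B$ with a boost lapse tends to the Beig–Ó Murchadha center of mass when $B$ is a large coordinate sphere. We treat smooth, centrally symmetric convex surfaces of any shape, flat and cylindrical pieces included. The metric is assumed to approach the flat one at a rate $r^{-p}$, with odd part of order $r^{-q}$ and $p+q>2$. No expansion is assumed. The two integrals then agree in the limit whenever the Gauss curvature $\mathcal K$ of $B$ satisfies $r^{p+q}\min\mathcal K\to\infty$, and vacuum examples show that this threshold is optimal. At the threshold the integrals differ by an explicit term, which can be nonzero even in the Schwarzschild geometry. The term cancels when the lapse is built from the mean of the physical and reference position vectors. The same conclusions hold for the comparison of $H_B$ with a moment of the Riemann tensor. The proof rests on a stability estimate for Weyl's embedding problem that remains valid as the Gauss curvature degenerates.

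## I. Introduction

For a field theory on Minkowski space, the generator of a boost along $x^k$ has the value $\int x^kT^{tt}d^3x$ on the slice $t=0$. If the integral converges absolutely, any exhaustion of the slice computes it. In canonical general relativity the volume term is a constraint and the value of the generator is carried by a boundary integral [1, 2]. The shape of the boundary may therefore matter.

Brown and York [3] attach to a two-surface $B$ in a slice $\Sigma$ the integral
$$
H_B(N)=\frac1{8\pi}\int_B d^2x\sqrt\sigma\,N\,(k^{\rm ref}-k). \tag{1}
$$
Here $N$ is the lapse, $k$ is the mean curvature of $B$ in $\Sigma$, and $k^{\rm ref}$ is the mean curvature of an isometric embedding $\mathsf X$ of $B$ in Euclidean space. Our mean curvatures are positive on round spheres. Baskaran, Lau and Petrov [4] took $N\sim x^k$, a metric with a prescribed expansion beginning at order $1/r$, and a coordinate sphere for $B$. They identified the limit of $H_B$ with the Beig–Ó Murchadha (BÓM) integral and with a moment of the Riemann tensor.

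For $N=1$ much more is now known. Convergence to the ADM energy was proved for all decay rates above $1/2$ by Fan, Shi and Tam [5]. It was extended to nearly round surfaces [6], to surfaces of revolution [7], and by Hirsch, Miao and Tsang to surfaces whose rescalings stay uniformly convex [8]. For boosts, Huang [9], Miao and Tam [10] and Herzlich [11] proved the equality of the BÓM and curvature integrals under general parity conditions. Chen, Wang and Yau [12] defined a quasi-local center which, for time-symmetric data, is (1) with $N=\mathsf X^k$. They proved that it has a finite limit on coordinate spheres for vacuum data with an expansion in $1/r$, without assuming parity. We know of no earlier result on the boost integral (1) for surfaces that are far from round.

Our first main result, Theorem 1, is an asymptotic formula for $H_B$ on centrally symmetric convex surfaces, with no positive lower bound on their principal curvatures. Under Regge–Teitelboim fall-off it gives agreement with the BÓM integral as soon as $\mathcal K\gg r^{-3}$. For comparison, uniform convexity would require $\mathcal K\ge cr^{-2}$. When only $\mathcal K\ge cr^{-3}$ holds, the formula gives the exact discrepancy and a lapse that removes it.

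Our second main result, Theorem 2, shows that the threshold cannot be lowered and that central symmetry cannot be dropped. For example, place a Schwarzschild mass $m$ at height $z_*$, and dilate a fixed smooth convex surface with two horizontal flat faces of angular radius $\varphi$. Then $H_B(x^3)$ tends to $\frac12mz_*\cos\varphi\,(3-\cos^2\varphi)$, whereas the BÓM value is $mz_*$.

On a nearly flat piece of $B$, the embedding responds to a change in curvature like a square root, so it cannot be expanded in the metric perturbation. Proposition 1 replaces the expansion by an estimate in terms of $\sqrt{\mathcal K}$. Its proof, in the Appendix, uses three known ideas:

- Cohn-Vossen's passage to the mean of two embeddings;
- the sign of the determinant in Blaschke's rigidity argument (see [13]);
- Reilly's formula [14] as a source of inequalities on the boundary, as in [15, 16].

## II. Preliminaries

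### A. Fall-off for metric and extrinsic curvature

Let $(\Sigma,h_{ij},K_{ij})$ be smooth initial data with asymptotically Cartesian coordinates $x^k$. Write $h_{ij}=f_{ij}+\gamma_{ij}$ with $f={\rm diag}(1,1,1)$. A function is $O_l(|x|^{-p})$ if its derivatives of each order $j\le l$ are $O(|x|^{-p-j})$. Even and odd parts refer to Cartesian components under $x\mapsto-x$. We assume
$$
\gamma=O_4(|x|^{-p}),\qquad \gamma^{\rm odd}=O_2(|x|^{-q}),\qquad 0<p<q,\qquad p+q>2, \tag{2}
$$
and, for the scalar curvature $R$ of $h$,
$$
|x|\,R^{\rm odd}\ \text{ is integrable near infinity.} \tag{3}
$$
In vacuum, the Hamiltonian constraint implies (3) provided that
$$
K_{ij}=O(|x|^{-1-p}),\qquad K_{ij}^{\rm even}=O(|x|^{-1-q}). \tag{4}
$$
We need (4) only in Section IV. The data of [4] have $p=1$ and $q=1+\varepsilon$. Those of Regge and Teitelboim have $p=1$ and $q=2$.

### B. Surfaces and their reference embeddings

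Consider surfaces $B=rS_r$ with $r\to\infty$. We call the family *admissible* if the following hold.

1. Each $S_r$ is smooth, bounds a convex body in $\mathbb R^3$, and satisfies $S_r=-S_r$.
2. The radial functions of the $S_r$ are bounded in $C^5$ and bounded away from zero.
3. The metric induced on $B$ by $h$ has Gauss curvature $\mathcal K>0$.

The last condition is the usual one under which (1) is defined. Let $\nu$ and $dS$ be the Euclidean outward normal and area element, and set
$$
I=r^{-4}\int_B\frac{dS}{\mathcal K},\qquad J=r^{2-p-q}I. \tag{5}
$$
Since $r^2\mathcal K$ is bounded, $I$ is bounded away from zero. For uniformly convex families $I$ is also bounded above, so that $J\to0$.

By the solution of Weyl's problem [17, 18], $B$ has a smooth orientation-preserving isometric embedding $\mathsf X$ onto a convex surface, unique up to proper motions. We translate it to have mean zero and rotate it to maximize $\int_B\nu\cdot\mathsf X\,dS$. Then
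$$
\int_B\mathsf X\,dS=0,\qquad \int_B\nu\times\mathsf X\,dS=0. \tag{6}
$$
The inclusion $x$ also satisfies (6). The one-form $\nu\cdot d\mathsf X$ measures the tilt of the reference surface against $B$. For a fixed vector $\beta$, define the *defect*
$$
D(\beta)=\frac1{16\pi}\int_B(\beta\cdot\nu)\,|\nu\cdot d\mathsf X|^2\,dS. \tag{7}
$$

### C. BÓM integral and the lapse

For an affine function $N$ put
$$
U^i(\gamma,N)=N(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})-\gamma_{ij}\partial_jN+\gamma_{jj}\partial_iN. \tag{8}
$$
Then $\partial_iU^i=NR'$, where $R'=\partial_i\partial_j\gamma_{ij}-\partial_i\partial_i\gamma_{jj}$ is the linearized scalar curvature. The BÓM integral is
$$
M_\infty(\beta)=\lim_{r\to\infty}\frac1{16\pi}\int_BU(\gamma,\beta\cdot x)\cdot\nu\,dS. \tag{9}
$$
The odd part of $R'-R$ is $O(|x|^{-2-p-q})$, and only the odd part of $R'$ contributes between two centrally symmetric surfaces. By (2) and (3), the limit therefore exists and is the same for all admissible families. Using $h$ for the normal, the area element and the contractions, as in [2, 4], changes the integral by $O(r^{2-p-q})$; see (16) below.

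We consider the lapses
$$
N_t=\beta\cdot\big[(1-t)x+t\mathsf X\big]+\alpha,\qquad \alpha=O_1(|x|^{1-p}),\quad \alpha^{\rm even}=O_1(|x|^{1-q}), \tag{10}
$$
with $0\le t\le1$. The lapse of [4] has $t=0$, and that of [12] has $t=1$.

## III. $H_B$ and the Beig–Ó Murchadha integral

**Theorem 1.** *Assume (2) and (3). Along every admissible family,*
$$
H_B(N_t)=M_\infty(\beta)+(2t-1)D(\beta)+o(1+J),\qquad |D(\beta)|\le CJ. \tag{11}
$$
*In particular:*

*(i) If $J\to0$, then $H_B(N_t)\to M_\infty(\beta)$ for every $t$. This is the case whenever $r^{p+q}\min_B\mathcal K\to\infty$.*

*(ii) If $J$ is bounded, for example if $\mathcal K\ge cr^{-p-q}$, then $H_B(N_{1/2})\to M_\infty(\beta)$. For $t\ne\frac12$ the same limit is obtained if and only if $D(\beta)\to0$.*

For the proof we rescale $B$ to $S=S_r$. We keep the letter $\gamma$ for $\gamma_{ij}(rx)$, write $X(x)=\mathsf X(rx)/r$, and replace $N_t(x)$ by $N_t(rx)/r$. The original values of $H_B(N_t)$, of $D$ and of the integral in (9) are $r^2$ times the rescaled ones. Set
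$$
\epsilon=r^{-p},\qquad \delta=r^{-q},\qquad \tilde\gamma_{ij}(x)=\gamma_{ij}(-x),\qquad \tilde h=f+\tilde\gamma .
$$
Near $S$ we have $\gamma=O(\epsilon)$ in $C^4$ and $\gamma-\tilde\gamma=O(\delta)$ in $C^2$.

Unless otherwise marked, $\nabla$, inner products and integrals refer to the Euclidean geometry of $S$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms. Constants do not depend on $r$.

### A. Key identities

An immersion $P:S\to\mathbb R^3$ has a metric $\sigma_P$, a normal $\nu_P$, a second fundamental form $A_P=-\nu_P\cdot\nabla^2P$ with trace $k_P$, and a Gauss curvature $\mathcal K_P$. Put
$$
\Pi_P=k_P\sigma_P-A_P,\qquad \mu_P=k_P\,dS_P .
$$
Fix a large constant $\Lambda$, and call a smooth map $P$ *$\eta$-near* if
$$
|P-x|+|dP-dx|\le\eta,\qquad |\nabla^2P|\le\Lambda .
$$
These maps form a convex set. For small $\eta$ they embed $S$ as radial graphs with uniform $C^1$ bounds.

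**Lemma 1.** *Let $P_0,P_1$ be $\eta$-near, with $\eta$ small. Put*
$$
Y=P_1-P_0,\qquad V=\tfrac12(P_0+P_1)-x,\qquad e=\sigma_{P_1}-\sigma_{P_0},
$$
*and let $y=\|dY\|$, $u=\max_i\|dP_i-dx\|$. For every $N\in H^1(S)$,*
$$
\int N(\mu_{P_1}-\mu_{P_0})=\int\langle dN,\nu\cdot dY\rangle+O\big(\|N\|_1(\|e\|+\eta y)\big). \tag{12}
$$
*For a fixed affine function $N=\beta_0+\beta\cdot x$,*
$$
\begin{aligned}
\int N(\mu_{P_1}-\mu_{P_0})={}&\frac12\int\langle N\Pi_x+(\beta\cdot\nu)\sigma_x,\,e\rangle-\int\langle\beta\cdot dV,\nu\cdot dY\rangle\\
&+O\big(u\|e\|_1+y^2+\eta uy\big).
\end{aligned} \tag{13}
$$

*Proof.* Let $P_\tau=P_0+\tau Y$, and let a dot denote $d/d\tau$. Then $\dot\sigma_\tau=e+(2\tau-1)\,dY\cdot dY$, and $\dot\nu_\tau$ is the tangent vector dual to $-\nu_\tau\cdot dY$. Differentiating $k=\sigma^{ab}\partial_a\nu\cdot\partial_bP$ gives $\dot k={\rm div}\,\dot\nu-\frac12\langle A,\dot\sigma\rangle$. Hence
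$$
\frac d{d\tau}\int N\mu_\tau=\int\Big[\tfrac12N\langle\Pi_\tau,\dot\sigma_\tau\rangle_\tau+\langle dN,\nu_\tau\cdot dY\rangle_\tau\Big]dS_\tau. \tag{14}
$$
The tensor $\Pi_\tau$ is bounded and $|dY|\le2\eta$. Moreover $\sigma_\tau$ and $\nu_\tau$ differ from $\sigma_x$ and $\nu$ by $O(|dP_\tau-dx|)$. Integration in $\tau$ gives (12).

For (13), write $dN=\beta\cdot dP_\tau-\beta\cdot d(P_\tau-x)$ in the last term of (14). Since $\int\nu_\tau\,dS_\tau=0$ for every $\tau$, the first piece contributes
$$
-\int\beta\cdot\dot\nu_\tau\,dS_\tau=\frac12\int(\beta\cdot\nu_\tau)\,{\rm tr}_\tau\dot\sigma_\tau\,dS_\tau .
$$
The second piece, integrated in $\tau$, gives $-\int\langle\beta\cdot dV,\nu\cdot dY\rangle+O(\eta uy)$.

In the terms containing $\dot\sigma_\tau$, replacing it by $e$ costs $O(y^2)$. Replacing $\sigma_\tau,\nu_\tau$ by $\sigma_x,\nu$ costs $O(u\|e\|)$. Finally,
$$
A_\tau-A_x=-\nu\cdot\nabla^2(P_\tau-x)+O(|dP_\tau-dx|).
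$$
One integration by parts shows that replacing $A_\tau$ by $A_x$ costs $O(u\|e\|_1)$. ∎

Next let $\mu_h$ be the product of the mean curvature and the area element of $S$ in the metric $h$. The standard linearization of mean curvature at $h=f$ reads
$$
2k'=\nu^i(\partial_i\gamma_{jj}-\partial_j\gamma_{ij})-{\rm div}_S\big(\gamma(\nu,\cdot)|_{TS}\big)-\langle A_x,\gamma\rangle .
$$
The linearization of $\mu_h$ is $\mu'=(k'+\frac12k_x\,{\rm tr}_S\gamma)\,dS$. Multiplying by $N=\beta_0+\beta\cdot x$ and integrating the divergence by parts, we get
$$
\int N\mu'(\gamma)=\frac12\int\langle N\Pi_x+(\beta\cdot\nu)\sigma_x,\gamma\rangle-\frac12\int U(\gamma,N)\cdot\nu. \tag{15}
$$

Suppose $\Phi(\gamma)$ is the integral over $S$ of a smooth function of the 2-jet of $\gamma$, with bounds independent of $r$. An example is $\int N\mu_h$. If $\Phi'$ is its linearization at zero, the mean value theorem gives
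$$
\Phi(\gamma)-\Phi(0)=\Phi'(\gamma)+O(\epsilon^2),\qquad \Phi(\gamma)-\Phi(\tilde\gamma)=\Phi'(\gamma-\tilde\gamma)+O(\epsilon\delta). \tag{16}
$$

### B. Isometric embedding of a weakly convex surface

We use two published results.

- The estimate of Guan and Li [19], in the form of [20, Theorem 1]: the mean curvature of a closed convex $C^4$ surface is bounded in terms of upper bounds for its intrinsic diameter, for $\mathcal K$ and for $-\Delta\mathcal K$.
- Pogorelov's uniqueness theorem [18, Chapter III]: an intrinsic isometry between closed convex surfaces is the restriction of an isometry of $\mathbb R^3$. No smoothness is required.

**Lemma 2.** *For a suitable $\Lambda$, the embedding $X$ is $\eta$-near with $\eta=\eta(r)\to0$.*

*Proof.* The rescaled induced metrics are bounded in $C^4$. The Guan–Li estimate therefore bounds $A_X$, and hence $\nabla^2X$.

Parametrize each $S_r$ radially. Every sequence of radii has a subsequence along which $S_r$ converges in $C^4$ to a convex surface $S_\infty$, while $X$ converges in $C^1$ to an isometric immersion $X_\infty$ of $S_\infty$. By Blaschke's rolling theorem, the surfaces $X(S_r)$ enclose balls of a fixed radius. Thus $X_\infty$ maps onto the boundary of a convex body with interior. Being a local homeomorphism between spheres, it is a homeomorphism.

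By Pogorelov's theorem $X_\infty$ is a motion, and the motion is proper. The mean-zero condition and the maximality of $\int\nu\cdot X$ pass to the limit. For a rotation $O$, the integral $\int\nu\cdot Ox$ equals ${\rm tr}\,O$ times the enclosed volume. Hence $X_\infty=x$. ∎

The following estimate is proved in the Appendix. We write $(dY)^\top$ for the projection of the vector-valued form $dY$ onto the tangent planes of $S$.

**Proposition 1.** *There are constants $\eta_0,C>0$, depending only on $\Lambda$ and the bounds on $S$, with the following property. Let $P_0,P_1$ be $\eta$-near with $\eta\le\eta_0$ and $A_{P_0},A_{P_1}\ge0$. Suppose that $Y=P_1-P_0$ satisfies $\int Y=\int\nu\times Y=0$, and put $e=\sigma_{P_1}-\sigma_{P_0}$. Then*
$$
\|dY\|\le C\Big(\|e\|_1+\big\|\sqrt{\mathcal K_{P_1}}-\sqrt{\mathcal K_{P_0}}\big\|\Big), \tag{17}
$$
$$
\|(dY)^\top\|^2\le C\big(\|e\|_1^2+\|e\|_1\|dY\|+\eta\|dY\|^2\big). \tag{18}
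$$

The map $\tilde X(x)=-X(-x)$ is an $\eta$-near convex embedding of the metric induced by $\tilde h$, and it satisfies (6). From now on set
$$
W=X-x,\qquad \tilde W=\tilde X-x,\qquad V=\tfrac12(W+\tilde W),\qquad Y=W-\tilde W .
$$
Thus $W^{\rm odd}=V$ and $W^{\rm even}=Y/2$.

We have $|\mathcal K_X-\mathcal K_x|\le C\epsilon$, $|\mathcal K_X-\mathcal K_{\tilde X}|\le C\delta$ and $\int\mathcal K_X^{-1}=I$. Apply Proposition 1 to the pairs $(x,X)$, $(x,\tilde X)$ and $(\tilde X,X)$. With $|\sqrt a-\sqrt b|\le|a-b|/\sqrt a$ and the Poincaré inequality, we obtain
$$
\|W\|_1+\|\tilde W\|_1\le C\epsilon\sqrt I,\qquad \|Y\|_1\le C\delta\sqrt I, \tag{19}
$$
$$
\|(dV)^\top\|\le C\zeta\epsilon\sqrt I,\qquad \|(dY)^\top\|\le C\zeta\delta\sqrt I, \tag{20}
$$
where $\zeta=I^{-1/4}+\sqrt\eta+\delta/\epsilon$.

### C. Energy integral

Use (13) with $N=1$ for the pair $(x,X)$, and subtract the physical term by means of (15) and (16). In the original units, (19) gives
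$$
H_B(1)=\frac1{16\pi}\int_BU(\gamma,1)\cdot\nu\,dS+O(r^{1-2p}I).
$$
The integral is the ADM expression. If $q\le p+1$, the error is $O(J)$. For such data with integrable $R$, the hypothesis $J\to0$ therefore yields the ADM energy as well.

### D. Center-of-mass integral

We now prove Theorem 1. Write $\approx$ for equality up to $O(\epsilon\delta I\zeta)$. Such errors are harmless, because
$$
r^2\epsilon\delta I\zeta=J^{3/4}r^{(2-p-q)/4}+J\big(\sqrt\eta+r^{p-q}\big)=o(1+J).
$$
They include all terms of order $\epsilon\delta\sqrt I$, $\eta\epsilon\delta I$ or $\delta^2I$.

Since $\nu\cdot dx=0$, we have $\nu\cdot dX=\nu\cdot dV+\frac12\nu\cdot dY$. The squared norms of the two summands are even functions, and $\beta\cdot\nu$ is odd. Therefore
$$
16\pi r^{-2}D(\beta)=\int(\beta\cdot\nu)\langle\nu\cdot dV,\nu\cdot dY\rangle=:\mathsf d .
$$
By (19), $|D(\beta)|\le CJ$. Splitting $\beta$ into its normal and tangential parts and using (20), we also find
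$$
\int\langle\beta\cdot dV,\nu\cdot dY\rangle\approx\mathsf d\approx\int\langle\beta\cdot dY,\nu\cdot dV\rangle. \tag{21}
$$

Let $\mathcal E=\mu_X-\mu_h$. Its image under $x\mapsto-x$ is $\tilde{\mathcal E}=\mu_{\tilde X}-\mu_{\tilde h}$. For any $N$,
$$
\int N\mathcal E=\frac12\int N^{\rm even}(\mathcal E+\tilde{\mathcal E})+\frac12\int N^{\rm odd}(\mathcal E-\tilde{\mathcal E}). \tag{22}
$$
We treat the three parts of $N_t=\beta\cdot x+t\,\beta\cdot W+\alpha$ in turn.

Take first $N=\beta\cdot x$, which is odd. Apply (13) to the pair $(\tilde X,X)$, for which $e$ is the restriction of $\gamma-\tilde\gamma$ to $S$. Apply (15) and (16) to $\mu_h-\mu_{\tilde h}$. The terms containing $N\Pi_x+(\beta\cdot\nu)\sigma_x$ cancel, and (19) and (21) leave
$$
\int N(\mathcal E-\tilde{\mathcal E})\approx\frac12\int U(\gamma-\tilde\gamma,N)\cdot\nu-\mathsf d .
$$
The fluxes of $\gamma$ and $\tilde\gamma$ are opposite. Hence
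$$
\int(\beta\cdot x)\,\mathcal E\approx\frac12\int U(\gamma,\beta\cdot x)\cdot\nu-\frac12\mathsf d. \tag{23}
$$

Next suppose that $\|N^{\rm odd}\|_1\le C\epsilon\sqrt I$ and $\|N^{\rm even}\|_1\le C\delta\sqrt I$. Pointwise, $\mu_h-\mu_x$ and $\mu_{\tilde h}-\mu_x$ are $O(\epsilon)$, while $\mu_h-\mu_{\tilde h}=O(\delta)$. In (22), use (12) for the pairs $(x,X)$ and $(x,\tilde X)$ in the first term, and for $(\tilde X,X)$ in the second. This gives
$$
\int N\mathcal E\approx\int\langle dN^{\rm even},\nu\cdot dV\rangle+\frac12\int\langle dN^{\rm odd},\nu\cdot dY\rangle. \tag{24}
$$
For $N=\beta\cdot W$ the right side is $\approx\mathsf d$, by (21). For $N=\alpha$ we have $\|\alpha^{\rm odd}\|_1\le C\epsilon$ and $\|\alpha^{\rm even}\|_1\le C\delta$. The right side is then $O(\epsilon\delta\sqrt I)$, hence $\approx0$.

Adding the three parts,
$$
\int N_t\,\mathcal E\approx\frac12\int U(\gamma,\beta\cdot x)\cdot\nu+\Big(t-\frac12\Big)\mathsf d .
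$$
Multiplication by $r^2/8\pi$, together with (9), proves (11). Statements (i) and (ii) follow at once. ∎

## IV. $H_B$ and the curvature integral $M_\Re$

Assume (4) in addition. Let $\Re$ be the spacetime Riemann tensor and $n$ the unit normal of $B$ in $\Sigma$. Put
$$
\mathcal G^{ij}=\tfrac14\varepsilon^{ikl}\varepsilon^{jmn}\Re_{klmn},\qquad Z=(\beta\cdot x)\,x-\tfrac12(|x|^2-r^2)\,\beta,
$$
$$
M_\Re(\beta)=\frac1{8\pi}\int_Bd^2x\sqrt\sigma\,\mathcal G_{ij}n^iZ^j .
$$
On a coordinate sphere, $Z=r(\beta\cdot x)\nu$. Since $\mathcal G_{ij}n^in^j=\frac12\sigma^{ik}\sigma^{jl}\Re_{ijkl}$, the curvature moment of [4] has the same linearization there as $M_\Re$. By (16) it has the same limit.

**Corollary.** *Along every admissible family,*
$$
H_B(N_t)-M_\Re(\beta)=(2t-1)D(\beta)+o(1+J).
$$

*Proof.* By Theorem 1 it suffices to show $M_\Re\to M_\infty$. For this we follow [10, 11].

By the Gauss equation, $\mathcal G$ is minus the Einstein tensor $G$ of $h$, plus terms quadratic in $K_{ij}$. By (4) and parity, those terms contribute $O(r^{2-p-q})$. The remaining integral changes sign when $\gamma$ is replaced by $\tilde\gamma$. By (16) it equals $-\frac1{8\pi}\int_BG'(\nu,Z)\,dS+O(r^{2-p-q})$, where $G'$ is the linearized Einstein tensor.

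Now $\partial_iG'_{ij}=0$, ${\rm tr}\,G'=-R'/2$ and $\partial_{(i}Z_{j)}=(\beta\cdot x)f_{ij}$. Hence
$$
\partial_i(G'_{ij}Z^j)=-\tfrac12\,\partial_iU^i(\gamma,\beta\cdot x).
$$
Extend $\gamma$ smoothly to $\mathbb R^3$ and integrate over the region enclosed by $B$. The claim follows from (9). ∎

## V. Sharpness

In this section $\beta=(0,0,1)$, $z=x^3$, and $\rho$ is the distance to the $z$-axis. The symbol $\asymp$ means that a ratio lies between two positive constants.

**Theorem 2.**

*(a) Let $\frac12<p\le1$ and $2-p<q\le2$. There are time-symmetric vacuum data satisfying (2), and an admissible family with $\mathcal K\ge cr^{-p-q}$, for which $\limsup H_B(z)<M_\infty$. If $q<2$, then for the same data $H_B(z)\to-\infty$ along the admissible dilations of a fixed surface.*

*(b) Let $h=\big(1+m/(2|x-z_*\beta|)\big)^4f$ with $m,z_*>0$, so that $M_\infty=mz_*$. Let $0<\tan\varphi<\sqrt2$. There is a smooth convex surface with two flat faces of angular radius $\varphi$ whose large dilations are admissible, obey $\mathcal K\ge cr^{-3}$, and give*
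$$
\lim H_B(z)=\tfrac12mz_*\cos\varphi\,(3-\cos^2\varphi).
$$

*(c) Take $z_*=0$ in this metric, so that $M_\infty=0$. For small $a$, on the spheres $|x+ra\beta|=r$,*
$$
\lim H_B(z)=m^2\big(a/6+O(a^2)\big).
$$

### A. Surfaces of revolution

Fix $0<b<\pi/2$. Choose a smooth function $\theta_0$ on $[0,\pi]$ with $\theta_0=0$ on $[0,b]$, $\theta_0'>0$ on $(b,\pi-b)$, and $\theta_0(\pi-s)=\pi-\theta_0(s)$. For $0\le\lambda\le1$ put
$$
\theta=(1-\lambda)\theta_0+\lambda s,\qquad \rho=\int_0^s\cos\theta,\qquad z=\int_s^{\pi/2}\sin\theta .
$$
Rotating this curve gives surfaces $S^\lambda$ that satisfy conditions 1 and 2 of Section II B uniformly in $\lambda$. The surface $S^0$ contains flat discs of radius $b$ at heights $\pm z_0$, where $z_0=z(0)$. Their angular radius is given by $\tan\varphi=b/z_0$, and any positive value can be arranged.

Suppose that the rescaled metric is axially symmetric, of the form
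$$
h={\rm e}^{2w}\big((dx^1)^2+(dx^2)^2\big)+{\rm e}^{2\hat w}dz^2 .
$$
On $S^\lambda$ the parallels then have radius ${\rm e}^w\rho$. The meridians have line element $\ell\,ds$, where $\ell^2={\rm e}^{2w}\cos^2\theta+{\rm e}^{2\hat w}\sin^2\theta$. With a prime for $d/ds$, define $E$ by $({\rm e}^w\rho)'/\ell=\cos\theta-E$. Then $E$ and the rescaled Gauss curvature are
$$
E=\Big(1-\frac{{\rm e}^w}{\ell}\Big)\cos\theta-\frac{{\rm e}^w}{\ell}\rho w',\qquad r^2\mathcal K=\frac{\theta'\sin\theta+E'}{\ell\,{\rm e}^w\rho}. \tag{25}
$$
Let $\tilde E$ and $\tilde\ell$ be the same quantities for $\tilde h$. We have $E(0)=0$ and $w'(0)=0$. On $[0,\pi/2]$, (2) gives
$$
|E'|\le C\epsilon s,\qquad |E-\tilde E|\le C\delta s^2,\qquad |\ell-\tilde\ell|\le C\delta .
$$

If $\mathcal K>0$, then $\cos\theta-E$ decreases from $1$ to $-1$, and we write it as $\cos\Theta$. The reference surface is the surface of revolution with radius ${\rm e}^w\rho$ and height $-\int\ell\sin\Theta\,ds$. For this parametrization the matrix $\int X^i\nu^j$ is diagonal with positive entries. So, after a vertical translation, it is the unique one positioned as in Section II B.

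It follows that $\nu\cdot dX=\ell\sin(\theta-\Theta)\,ds$, and
$$
D=\frac{r^2}8\int_0^{\pi/2}\rho\cos\theta\,\big[\ell^2F(\theta,E)-\tilde\ell^2F(\theta,\tilde E)\big]ds, \tag{26}
$$
where
$$
F=\sin^2(\Theta-\theta),\qquad \partial_EF=\frac{\sin2(\Theta-\theta)}{\sin\Theta}.
$$

**Lemma 3.** *Let $\lambda=\lambda(r)\to0$. Suppose that for some fixed $b'\in(b,\pi/2)$ and all large $r$,*
$$
E'\asymp\epsilon s,\qquad \tilde E'\asymp\epsilon s,\qquad E-\tilde E\asymp\delta s^2\qquad\text{on }(0,b']. \tag{27}
$$
*Then, for large $r$, the family $rS^\lambda$ is admissible, $r^2\mathcal K\ge c(\lambda^2+\epsilon)$, and*
$$
D\asymp J\asymp\frac{r^2\epsilon\delta}{\lambda^2+\epsilon}.
$$

*Proof.* We have $\theta'\ge\lambda$ and $\theta\ge\lambda s$, with equality on $[0,b]$. By (25), $r^2\mathcal K\ge c(\lambda^2+\epsilon)$ on $[0,b']$, and the two sides are comparable on $[0,b]$. On $[b',\pi/2]$ we have $r^2\mathcal K\ge c$. The lower half of the surface is treated in the same way, using $\tilde E$. This proves admissibility and $I\asymp(\lambda^2+\epsilon)^{-1}$.

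Now let the second argument of $F$ lie between $\tilde E$ and $E$.

- On $(0,b']$ we have $\Theta\ge\theta$, so $0\le\partial_EF\le2$.
- On $(0,b]$ we have $\Theta^2-\theta^2\asymp\epsilon s^2$ and $\Theta^2\asymp(\lambda^2+\epsilon)s^2$. Hence $\partial_EF\asymp\epsilon/(\lambda^2+\epsilon)$.
- On $[b',\pi/2]$ we have $\partial_EF=O(\epsilon)$.

Also $F\le C\epsilon^2/(\lambda^2+\epsilon)$ throughout. Inserting these bounds in (26) gives $D\ge cJ-C\epsilon J-Cr^2\epsilon\delta$. The last two terms are $o(J)$. The upper bound on $D$ is part of Theorem 1. ∎

### B. Vacuum data at every threshold

To prove (a), put $\Delta_\perp=\partial_1^2+\partial_2^2$. For any function $\Psi$, the diagonal tensor
$$
\hat\gamma_{11}=\hat\gamma_{22}=\Delta_\perp\Psi,\qquad \hat\gamma_{33}=-\Delta_\perp\Psi-2\partial_z^2\Psi
$$
has linearized scalar curvature
$$
R'=-\Delta_\perp\hat\gamma_{11}-2\partial_z^2\hat\gamma_{11}-\Delta_\perp\hat\gamma_{33}=0 .
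$$
With $a>0$ small, take
$$
\Psi=-\frac a{16}\,\chi_1(|x|)\,\chi_2\big(|z|/|x|\big)\,\rho^4\big(|z|^{-2-p}+{\rm sgn}(z)\,|z|^{-2-q}\big).
$$
Both smooth cutoffs vanish near $0$. We require $\chi_1=1$ on $[1,\infty)$ and $\chi_2=1$ near $[\cos\varphi,1]$. The metric $\hat h=f+\hat\gamma$ on $\mathbb R^3$ then has
$$
\hat R=a^2O(|x|^{-2-2p}),\qquad \hat R^{\rm odd}=a^2O(|x|^{-2-p-q}),
$$
with the corresponding bounds on derivatives.

The metric $h=(1+\phi)^4\hat h$ is scalar-flat if
$$
\Delta\phi=(\Delta-\Delta_{\hat h})\phi+\tfrac18\hat R\,(1+\phi). \tag{28}
$$
Let $C^{l,1/2}_{-j}$ be the weighted Hölder space on $\mathbb R^3$ with decay $|x|^{-j}$. Set $\kappa=\min(2p-1,\,p+q-2)>0$.

Suppose $\phi^{\rm even}\in C^{4,1/2}_{-1}$ and $\phi^{\rm odd}\in C^{4,1/2}_{-2}$. Then the right side of (28) has even part in $C^{2,1/2}_{-3-\kappa}$ and odd part in $C^{2,1/2}_{-4-\kappa}$. The Newtonian potential maps these parts boundedly back to the original spaces, because an odd source has no monopole. The part of the resulting map that is linear in $\phi$ has norm $O(a)$.

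Contraction therefore gives an axially symmetric solution of norm $O(a^2)$, which is smooth by elliptic regularity. Since $p\le1$ and $q\le2$, the vacuum data $(h,K=0)$ satisfy (2).

Near the discs, in rescaled coordinates,
$$
\hat\gamma_{11}=-a\rho^2\big(\epsilon|z|^{-2-p}+\delta\,{\rm sgn}(z)|z|^{-2-q}\big).
$$
For $\lambda=0$ and $s\le b$ we have $E=-sw'$, and so
$$
\frac{E'}{2a\epsilon s}=z_0^{-2-p}+O(a)+o(1),\qquad \frac{E-\tilde E}{2a\delta s^2}=z_0^{-2-q}+O(a)+o(1).
$$
The first formula also holds for $\tilde E'$. By (25), the leading terms of these quotients are continuous in $(s,\lambda)$, and the errors are uniform. Fix $a$ small. Then (27) holds for some $b'>b$ and all small $\lambda$.

Choose $\lambda^2=r^{2-p-q}$, which is at least $\epsilon$. Lemma 3 gives $\mathcal K\ge cr^{-p-q}$ and $D\asymp J\asymp1$. The choice $\lambda=0$ gives instead $D\asymp J\asymp r^{2-q}$. In both cases $H_B(z)=M_\infty-D+o(1+J)$ by (11), and (a) follows.

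### C. Schwarzschild data

For (b) take $\lambda=0$, $p=1$ and $q=2$. In rescaled coordinates,
$$
w=\hat w=2\log\Big(1+\frac m{2r\,|x-z_*\beta/r|}\Big).
$$
On the upper disc $E=-sw'$, so that
$$
\frac{rE'}s\to\frac{m(2z_0^2-s^2)}{(s^2+z_0^2)^{5/2}},\qquad \frac{r^2(E-\tilde E)}{s^2}\to\frac{6mz_*z_0}{(s^2+z_0^2)^{5/2}} .
$$
Both limits are positive on $[0,b]$, because $b<\sqrt2\,z_0$. By continuity (27) holds. Lemma 3 gives admissibility, $\mathcal K\ge cr^{-3}$ and $J\asymp1$.

The derivative $\partial_EF$ is bounded. It tends to $2$ on $(0,b]$, where $\theta=0$, and to $0$ on $(b,\pi/2]$. Moreover $r^2(\ell^2-\tilde\ell^2)F\to0$ uniformly. Dominated convergence in (26) yields
$$
D\to\frac32mz_*\int_0^b\frac{z_0s^3\,ds}{(s^2+z_0^2)^{5/2}}=\frac12mz_*\big(2-3\cos\varphi+\cos^3\varphi\big).
$$
Now (11) gives (b).

For (c), the rescaled surface is a unit sphere. On it $\theta=s$, $z=\cos s-a$, and $\ell={\rm e}^w=\Upsilon^2$ with $\Upsilon=1+m/(2r|x|)$. Write $\Theta=s+\vartheta$. From $\cos\Theta=\cos s+w'\sin s$ and $w'=O(r^{-1}\sin s)$ we obtain
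$$
\vartheta=-w'-\tfrac12w'^2\cot s+O(r^{-3}).
$$
An integration by parts gives
$$
\begin{aligned}
\int z\,\mu_X&=2\pi\int_0^\pi z\,{\rm e}^w(\Theta'\sin s+\sin\Theta)\,ds\\
&=2\pi\int_0^\pi{\rm e}^w\big[z\sin s+\vartheta\sin^2s+z(\sin\Theta-\vartheta\cos\Theta)\big]ds .
\end{aligned}
$$
Here $\sin\Theta-\vartheta\cos\Theta=(1+\frac12w'^2)\sin s+O(r^{-3})$. The physical term is $\mu_h=(2\Upsilon^2+4\Upsilon\,\partial_\nu\Upsilon)\,dS$. Hence
$$
8\pi H_B(z)=r^2\int\Big[2\Upsilon^2\cos s-4z\,\Upsilon\,\partial_\nu\Upsilon-\frac a2w'^2\Big]dS+O(r^{-1}).
$$
The terms of order $r^2$ and $r$ integrate to zero, by the Legendre expansion of $1/|x|$. To first order in $a$,
$$
\Upsilon-1=\frac m{2r}(1+a\cos s),\qquad \partial_\nu\Upsilon=-\frac m{2r}(1+2a\cos s).
$$
The finite term is therefore $m^2a\int(4\cos^2s-1)\,dS+O(m^2a^2)$. This equals $\frac{4\pi}3m^2a+O(m^2a^2)$, which proves (c). ∎

## VI. Concluding remarks

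Baskaran, Lau and Petrov observed that on coordinate spheres the reference term does not affect the center of mass. On degenerate surfaces it is the sole source of the defect.

The Schwarzschild example shows how the defect arises. A flat face acquires a rescaled curvature of order $\epsilon$, so its reference image tilts by an angle of order $\sqrt\epsilon$. The square of that angle is as large as the terms kept in a linearized calculation. The coordinate lapse and the embedding lapse are then wrong by opposite amounts, and their mean gives the BÓM value.

The parity condition (2) has been retained throughout. The highest derivative bounds, on $\gamma$ and on $S_r$, enter only through the Guan–Li estimate in Lemma 2. We have not determined how far beyond bounded $J$ the mean lapse $N_{1/2}$ continues to give the correct limit.

## Appendix: Stability of the embedding

We prove Proposition 1. Let $P=\frac12(P_0+P_1)$, and let $\Omega$ be the region enclosed by $P(S)$. In this appendix $\sigma$, $\nu$, $A$, $k$, $\mathcal K$, $\nabla$, integrals and norms refer to $P$. The norms are uniformly equivalent to those of $S$.

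The domains $\Omega$ are uniformly bi-Lipschitz to a ball, so their trace and Poincaré constants are bounded. Moreover $A=\frac12(A_{P_0}+A_{P_1})+O(\eta)$. For a suitable $C_0$ we therefore have
$$
\hat A:=A+C_0\eta\,\sigma\ge0 .
$$
Write
$$
y=\|dY\|,\qquad Q=\|e\|_1^2+\|e\|_1y+\eta y^2 .
$$

### 1. Compatibility equations

Let $\omega_{ab}$ be the area form. Since $e_{ab}=\partial_aP\cdot\partial_bY+\partial_bP\cdot\partial_aY$, we may define
$$
T_{ab}=\partial_aY\cdot\partial_bP=\tfrac12e_{ab}+\psi\,\omega_{ab},\qquad v_a=\nu\cdot\partial_aY,\qquad \xi^a=\omega^{ab}v_b,\qquad L_{ab}=\nu\cdot\nabla_a\nabla_bY .
$$
Then $|dY|^2=|T|^2+|\xi|^2$. The Gauss–Weingarten formulas give
$$
\nabla_cT_{ab}=\partial_bP\cdot\nabla_c\nabla_aY-A_{cb}v_a,\qquad \nabla_av_b=L_{ab}+A_a{}^cT_{bc}. \tag{A1}
$$
Contract the first equation with $\omega^{ca}$ and the second with $\omega^{ab}$. Because $\nabla^2Y$ is symmetric,
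$$
\nabla\psi=A\xi+O(|\nabla e|),\qquad {\rm div}\,\xi=-k\psi+O(|e|). \tag{A2}
$$

### 2. The tangential part

From $2\psi=\omega^{ab}\nabla_a(Y\cdot\partial_bP)$ we get
$$
\int\psi=0,\qquad \int P\,\psi=\frac12\int\nu\times Y .
$$
Let $g$ be harmonic in $\Omega$ with $\partial_\nu g=\psi$, and let $\partial g$ denote its Euclidean gradient. Then $\int_\Omega\partial g=\int P\psi$.

The integral of $\nu\times Y$ vanishes when it is computed with the normal and area element of $S$. Hence $|\int_\Omega\partial g|\le C\eta\|Y\|\le C\eta y$. The trace and Poincaré inequalities now bound the boundary norm of $\partial g$:
$$
\|\partial g\|^2\le C\int_\Omega|\partial^2g|^2+C\eta^2y^2. \tag{A3}
$$

Reilly's formula [14] for a harmonic function reads
$$
-\int_\Omega|\partial^2g|^2=\int\big[k\psi^2-2\langle\nabla\psi,\nabla g\rangle+A(\nabla g,\nabla g)\big].
$$
Multiply the second equation of (A2) by $\psi$, integrate by parts, and use the first. This gives
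$$
\int k\psi^2=\int A(\xi,\xi)+O(\|e\|_1y).
$$
Substituting this identity and (A2) into Reilly's formula, we find
$$
\int_\Omega|\partial^2g|^2+\int A(\xi-\nabla g,\xi-\nabla g)\le C\|e\|_1\big(y+\|\partial g\|\big).
$$
Replacing $A$ by $\hat A$ adds at most $C\eta(y^2+\|\partial g\|^2)$ to the right side. For small $\eta$, (A3) and Young's inequality then give
$$
\|\partial g\|^2+\int\hat A(\xi-\nabla g,\xi-\nabla g)\le CQ .
$$

We have $|\psi|\le|\partial g|$, and $\hat A$ is bounded and nonnegative. Both $|A(\xi,\xi)|$ and $|\mathcal K||\xi|^2$ are at most $C\big(\hat A(\xi,\xi)+\eta|\xi|^2\big)$. For the second of these, note that $|\mathcal K|$ is bounded by a constant times the modulus of the least eigenvalue of $A$. Consequently
$$
\|T\|^2+\int|A(\xi,\xi)|+\int|\mathcal K||\xi|^2\le CQ. \tag{A4}
$$
The tangent planes of $P$ and of $S$ differ by $O(\eta)$, so (18) follows.

### 3. The normal part

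Let $\chi=\frac12(C_1-|P|^2)$, with a fixed $C_1$ that makes $\chi$ positive. Then
$$
\nabla^2\chi=-\sigma+(P\cdot\nu)A .
$$
Put $\Xi_{ab}=A_a{}^cT_{bc}$, so that $L=\nabla v-\Xi$ by (A1). We integrate
$$
2\det L=\omega^{ac}\omega^{bd}\big(\nabla_av_b\nabla_cv_d-2\nabla_av_b\,\Xi_{cd}+\Xi_{ab}\Xi_{cd}\big)
$$
against $\chi$, one term at a time.

The first term equals $\nabla_a(v^a\,{\rm div}\,v-v^b\nabla_bv^a)+\mathcal K|v|^2$. After two integrations by parts it contributes
$$
\int\big[\chi\mathcal K|v|^2+\nabla^2\chi(v,v)+2\,\nabla^a\chi\,v^b\nabla_bv_a\big].
$$
By (A1), $\nabla_bv_a=\nabla_av_b+O(|T|)$. So the last summand may be replaced by $-|v|^2\Delta\chi+O(|v||T|)$. In two dimensions,
$$
|v|^2\Delta\chi-\nabla^2\chi(v,v)=\nabla^2\chi(\xi,\xi).
$$
The contribution of the first term is thus
$$
\int\big[|\xi|^2-(P\cdot\nu)A(\xi,\xi)+\chi\mathcal K|\xi|^2\big]+O(y\|T\|).
$$

For the second term, the Codazzi equation and (A2) give
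$$
\omega^{ac}\nabla_a\Xi_{cd}=\omega^{ac}A_c{}^f\nabla_aT_{df}=\mathcal K\xi_d+O(|\nabla e|).
$$
After one integration by parts, its contribution is $O\big(y\|T\|+y\|e\|_1+\int|\mathcal K||\xi|^2\big)$. The third term contributes $O(\|T\|^2)$.

Collecting the three terms and using (A4), we get $y^2\le2\int\chi\det L+C(Q+y\sqrt Q)$. By Young's inequality,
$$
y^2\le4\int\chi\det L+CQ. \tag{A5}
$$

### 4. The sign of the determinant

Symmetrize the first equation of (A1) in $a,b$, and take the usual cyclic combination. This gives
$$
\partial_cP\cdot\nabla_a\nabla_bY=A_{ab}v_c+\tfrac12(\nabla_ae_{bc}+\nabla_be_{ac}-\nabla_ce_{ab}).
$$
Write $P_+=P_1$ and $P_-=P_0$, so that $P_\pm=P\pm Y/2$. Then
$$
\nabla^2P_\pm=\big(-A\pm\tfrac12L\big)\nu\pm\tfrac12A\,v^c\partial_cP+\big(\text{a tangential term of size }O(|\nabla e|)\big).
$$
The normals $\nu_\pm$ of $P_\pm$ satisfy $\nu_\pm\cdot\partial_cP=O(|dY|)$ and $\nu_\pm\cdot\nu=1+O(|dY|^2)$. Hence
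$$
A_{P_\pm}=a_\pm A\mp\tfrac12b_\pm L+O(|dY||\nabla e|),
$$
where $a_\pm$ and $b_\pm$ are scalars of the form $1+O(|dY|^2)$. Eliminating $A$, we obtain positive scalars $c_i=1+O(|dY|^2)$ such that
$$
L=c_0A_{P_0}-c_1A_{P_1}+O(|dY||\nabla e|).
$$

For nonnegative symmetric $2\times2$ matrices $F_0$ and $F_1$, the arithmetic–geometric mean inequality gives
$$
\det(F_0-F_1)\le\big(\sqrt{\det F_0}-\sqrt{\det F_1}\big)^2 .
$$
We have $\sigma_{P_\pm}=\sigma\pm\frac12e+\frac14dY\cdot dY$. So the determinant of $A_{P_i}$ relative to $\sigma$ is $\mathcal K_{P_i}\big(1+O(|e|+|dY|^2)\big)$. Since the $A_{P_i}$ and $\nabla e$ are bounded, it follows that
$$
\det L\le C\Big[\big(\sqrt{\mathcal K_{P_1}}-\sqrt{\mathcal K_{P_0}}\big)^2+|e|^2+|dY|^4+|dY||\nabla e|\Big].
$$
Insert this in (A5), and use $\chi>0$ and $|dY|\le C\eta$:
$$
y^2\le C\Big(\big\|\sqrt{\mathcal K_{P_1}}-\sqrt{\mathcal K_{P_0}}\big\|^2+\|e\|_1^2+\|e\|_1y+\eta y^2\Big).
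$$
For small $\eta$ the last term is absorbed on the left, and Young's inequality gives (17). ∎
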